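# Learning automata via monads by counting residuals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Heerdt, Sammartino and Silva extended Angluin's $\mathtt{L}^\star$ to an algorithm $\mathtt{L}^\star_T$ for automata with side-effects in a monad $T$. This paper gives a simpler proof that their algorithm, unchanged, terminates with the minimal $T$-automaton. The usual argument shows that a counterexample creates a defect in the next observation table. We dispense with that step: by the definition of the hypothesis, a counterexample must visit a residual of the target language that the learner has not yet collected. The proof uses only elementary facts about algebras. It also lowers the bound on equivalence queries from the size of the minimal $T$-automaton to the size of the minimal Moore automaton, which can be exponentially smaller. The same counting covers both optimizations of the algorithm.

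## 1 Introduction

Automata learning builds a model of a black-box system from its answers to queries, and is widely used in verification [11]. Angluin's $\mathtt{L}^\star$ [2] produces deterministic models. Non-deterministic, alternating or weighted models of the same behavior can be far smaller.

Van Heerdt, Sammartino and Silva [7] treat these models uniformly through a monad $T$. Their main result, in Section 4 of their paper, is the correctness of an algorithm $\mathtt{L}^\star_T$: if a finite $T$-automaton accepts the target language, the algorithm halts and returns the minimal one. Like Angluin, they measure progress by the size of the hypothesis. They must therefore explain how a counterexample eventually makes the hypothesis grow.

In this paper we count the residuals of the target language represented by the row labels. A counterexample increases this count immediately, so its effect on the next table never has to be analyzed. The number of residuals does not depend on $T$, and the shorter argument consequently gives a better bound.

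## 2 Overview and contributions

Throughout, $n$ is the number of states of the minimal Moore automaton for the target language, and $t\ge n$ is that of the minimal $T$-automaton. The alphabet has $k\ge1$ letters, and $m\ge1$ bounds the length of the counterexamples.

### 2.1 The original argument

The learner keeps a table with row labels $S$ and column labels $E$. It adds rows to make the table *closed* and columns to make it *consistent*. It then submits a hypothesis with state space $H$, and adds the prefixes of any counterexample to $S$.

The proof in [7] shows that $|H|$ is monotone in $S$ and $E$, is bounded by $t$, and grows at each repair of the table. Its central proposition compares the old hypothesis with the table enlarged by a counterexample, and extracts a consistency defect from the shortest prefix on which they differ. Each counterexample is thus charged to a later repair. For the construction of the hypothesis, the proof relies on the categorical framework of [6].

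### 2.2 Counting in the target

We keep two counts that do not interact.

- **The residuals reached by $S$.** The hypothesis copies the outgoing transitions of each such residual. It can therefore err only on a word that visits a new one.
- **The classes into which $E$ divides the minimal $T$-automaton.** Every new column is chosen to split a class.

**Example Run.** Take the running example of [7], with the powerset monad and $\mathcal L=a^*\setminus\{a\}$. The residuals are $\mathcal L$, $a^+$ and $a^*$. For $S=E=\{\varepsilon\}$ the hypothesis accepts only $\varepsilon$. The counterexample $aa$ follows the path $\mathcal L\to a^+\to a^*$, so its prefixes reach all three residuals. Without inspecting any further table, we know that the next hypothesis will be correct.

### 2.3 Contributions and road map of the paper

Section 3 fixes notation. The results are then arranged as follows.

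- Section 4 proves the main theorem. The bounds of [7], namely $t$ equivalence queries and $\mathcal O(t^2mk)$ membership queries, become $n$ and $\mathcal O(ntmk)$.
- Section 5 treats succinct hypotheses.
- Section 6 treats optimized counterexample handling, with or without the consistency check. One argument replaces the seven statements in Section 6 of [7].

Sections 3 and 4 contain the whole proof of the main theorem. No result about learning is assumed.

## 3 Preliminaries

Fix a finite alphabet $A$, a monad $(T,\eta,\mu)$ on sets, and a $T$-algebra $O$ of outputs. As in [7], $T$ preserves finite sets; here this serves only to make the learner's searches finite. "Algebra" and "homomorphism" always refer to $T$. We use three textbook facts [8].

- **(F1) Free extension.** A function $g$ from a set $X$ to an algebra has a unique homomorphic extension $g^\sharp$ to $T(X)$, with $g^\sharp\circ\eta=g$. The image of $g^\sharp$ is the least subalgebra containing $g(X)$.
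- **(F2) Powers.** A power $Q^Y$ of an algebra is an algebra under the pointwise structure. A map into it is a homomorphism exactly when all its components are.
- **(F3) Images.** The image of a homomorphism is a subalgebra. If $p$ is a surjective homomorphism and $f\circ p$ is a homomorphism, then so is $f$.

A *language* is an element of $O^{A^*}$. For a language $x$ and a word $u$, put $(x\cdot u)(v)=x(uv)$. By (F2), the maps $x\mapsto x\cdot u$, $x\mapsto x(v)$ and $x\mapsto x|_E$, for $E\subseteq A^*$, are homomorphisms.

**Definition 3.1 ($T$-automaton).** A *$T$-automaton* consists of an algebra $Q$, a state $\mathsf{init}\in Q$, and homomorphisms $\delta\colon Q\to Q^A$ and $\mathsf{out}\colon Q\to O$. Its *observability map* $o\colon Q\to O^{A^*}$ is determined by
$$o(q)(\varepsilon)=\mathsf{out}(q),\qquad o(q)\cdot a=o(\delta(q)(a)).$$
The automaton *accepts* $o(\mathsf{init})$.

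Fix a language $\mathcal L$. Its *residuals* are the languages $\mathcal L\cdot u$; they are the states of its minimal Moore automaton. For $X\subseteq A^*$, write
$$[-]\colon T(X)\to O^{A^*}$$
for the free extension of $u\mapsto\mathcal L\cdot u$, and $\langle X\rangle$ for its image. Thus $\langle X\rangle$ is the subalgebra generated by the residuals $\mathcal L\cdot u$ with $u\in X$. If a homomorphism $f$ sends these generators into a subalgebra, it sends all of $\langle X\rangle$ there, by (F1) applied to $f\circ[-]$. In particular, $\langle A^*\rangle$ is closed under $x\mapsto x\cdot a$.

**Definition 3.2 (Minimal $T$-automaton).** The *minimal $T$-automaton* $\mathcal M_{\mathcal L}$ has state space $M=\langle A^*\rangle$, with
$$\mathsf{init}=\mathcal L,\qquad \delta(x)(a)=x\cdot a,\qquad \mathsf{out}(x)=x(\varepsilon).$$

It accepts $\mathcal L$, and the following standard lemma explains its name.

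**Lemma 3.3.** *If a $T$-automaton with state space $Q$ accepts $\mathcal L$, then $o$ is a homomorphism and $M\subseteq o(Q)$.*

*Proof.* Each component $q\mapsto o(q)(v)$ is a composite of transition maps and $\mathsf{out}$, so $o$ is a homomorphism. Its image is a subalgebra that contains $\mathcal L$ and is closed under $x\mapsto x\cdot a$. It therefore contains all residuals, and hence $M$. ∎

## 4 The General Algorithm

Assume that a finite $T$-automaton accepts $\mathcal L$. By Lemma 3.3, $t=|M|$ is finite, and so is the number $n\le t$ of residuals.

A membership query returns $\mathcal L(w)$ for a chosen word $w$. An equivalence query either confirms that an automaton accepts $\mathcal L$ or returns a *counterexample*, a word on which its language differs from $\mathcal L$.

The observation table is indexed by finite sets $S,E\subseteq A^*$, both containing $\varepsilon$. It records $\mathcal L(se)$ and $\mathcal L(sae)$ for $s\in S$, $a\in A$ and $e\in E$. By (F1), the free extensions of its top and bottom parts are
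$$\mathsf{row}_{\mathsf t}^\sharp(U)=[U]|_E,\qquad \mathsf{row}_{\mathsf b}^\sharp(U)(a)=([U]\cdot a)|_E\qquad(U\in T(S)).$$
The learner can thus compute these restrictions from the table, and the definitions below are those of [7]. Put
$$H=\{x|_E : x\in\langle S\rangle\},\qquad\qquad x\equiv_E y\iff x|_E=y|_E.$$
By (F3), $H$ is a subalgebra of $O^E$.

**Definition 4.1 (Closedness and Consistency).** The table is *closed* if $(x\cdot a)|_E\in H$ for all $x\in\langle S\rangle$ and $a\in A$. It is *consistent* if $x\equiv_E y$ implies $x\cdot a\equiv_E y\cdot a$ for all $x,y\in\langle S\rangle$ and $a\in A$.

These conditions say exactly that the following *hypothesis* $\mathcal H$ is well defined on $H$:
$$\mathsf{init}=\mathcal L|_E,\qquad \delta(x|_E)(a)=(x\cdot a)|_E,\qquad \mathsf{out}(x|_E)=x(\varepsilon)\qquad(x\in\langle S\rangle).\tag{1}$$
It is a $T$-automaton by (F3), since $\delta$ and $\mathsf{out}$ become homomorphisms when composed with the surjection $\langle S\rangle\to H$.

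```
1  S, E ← {ε}
2  loop
3      while the table is not closed or not consistent
4          if it is not closed:
               choose s ∈ S, a ∈ A with (L·sa)|E ∉ H; add sa to S
5          if it is not consistent:
               choose U₁, U₂ ∈ T(S), a ∈ A, e ∈ E with
               [U₁] ≡_E [U₂] and [U₁](ae) ≠ [U₂](ae); add ae to E
6      submit the hypothesis in an equivalence query
7      if it is confirmed: return it
8      else: add all prefixes of the counterexample to S
```
*Figure 1. The algorithm $\mathtt L^\star_T$ of [7].*

The choice in line 5 exists by definition. So does the choice in line 4: if the homomorphisms $x\mapsto(x\cdot a)|_E$ sent all generators of $\langle S\rangle$ into $H$, the table would be closed.

**Correctness.** We can now prove the main theorem.

**Theorem 4.2.** *For all choices of the learner and the teacher, $\mathtt L^\star_T$ halts and returns a $T$-automaton isomorphic to $\mathcal M_{\mathcal L}$. It enlarges $S$ at most $n-1$ times and $E$ at most $t-1$ times.*

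*Proof.* *Rows.* Every update of $S$ enlarges the set of residuals $R=\{\mathcal L\cdot s: s\in S\}$. In line 4 we have $(\mathcal L\cdot sa)|_E\notin H$, so $\mathcal L\cdot sa\notin R$. For line 8, suppose that every prefix of a word $z=a_1\cdots a_\ell$ has its residual in $R$. By (1), the run of $\mathcal H$ on $z$ is
$$\mathcal L|_E\xrightarrow{a_1}(\mathcal L\cdot a_1)|_E\xrightarrow{a_2}\cdots\xrightarrow{a_\ell}(\mathcal L\cdot z)|_E.$$
Its output is $\mathcal L(z)$, so $z$ is not a counterexample. Since $1\le|R|\le n$, there are at most $n-1$ updates of $S$.

*Columns.* Every update of $E$ splits a class of $\equiv_E$ on $M$, namely the class of $[U_1]$ and $[U_2]$. Since $|M|=t$, there are at most $t-1$ such updates. Each pass through either loop performs an update or returns, so the algorithm halts.

*Minimality.* The returned hypothesis accepts $\mathcal L$, and its states are restrictions of elements of $M$. With Lemma 3.3 this gives
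$$M\subseteq o(H),\qquad |o(H)|\le|H|\le|M|.$$
Hence $o$ is a bijective homomorphism $H\to M$. By Definitions 3.1 and 3.2 it preserves the initial state, transitions and outputs, so it is an isomorphism. ∎

**Query complexity.** Every equivalence query but the last updates $S$, so there are at most $n$ of them. An update adds at most $m$ words, so $|S|\le nm$. Also $|E|\le t$. Filling the table therefore takes at most $(k+1)nmt$ membership queries.

Since $n\le t$, these bounds imply those of [7], and they can be exponentially smaller. For the powerset monad and $\mathcal L=\{a^p\}$, an example taken from [7], we have $n=p+2$ and $t=2^{p+1}$.

## 5 Succinct Hypotheses

The first optimization of [7] presents the hypothesis by generators. Call $S'\subseteq S$ a *set of generators* if the rows $(\mathcal L\cdot s)|_E$ with $s\in S'$ generate $H$. To find a minimal one, start from $S$ and keep deleting a label whose row is generated by the remaining rows. A deletion preserves the generated subalgebra, and one is available whenever a proper subset still generates $H$.

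Let the table be closed and let $S'$ be a set of generators. By (F1), we can choose a function $i\colon H\to T(S')$ with $[i(h)]|_E=h$.

**Definition 5.1 (Succinct Hypothesis).** The *succinct hypothesis* $\mathcal S$ has state space $T(S')$ and initial state $i(\mathcal L|_E)$. Its output and transition maps are the free extensions of
$$s\mapsto\mathcal L(s)\qquad\text{and}\qquad s\mapsto\lambda a.\ i\big((\mathcal L\cdot sa)|_E\big).$$

For all $U\in T(S')$ and $a\in A$ we have
$$[\mathsf{init}_{\mathcal S}]\equiv_E\mathcal L,\qquad [\delta_{\mathcal S}(U)(a)]\equiv_E[U]\cdot a,\qquad \mathsf{out}_{\mathcal S}(U)=[U](\varepsilon).\tag{2}$$
The first identity holds by the choice of $i$. Each of the others equates two homomorphisms in $U$ that agree on every $\eta(s)$, and so follows from (F1). Consistency has not been used.

**Proposition 5.2.** *For a closed and consistent table, $\mathcal S$ and $\mathcal H$ accept the same language.*

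*Proof.* By (1) and (2), the map $U\mapsto[U]|_E$ from $\mathcal S$ to $\mathcal H$ preserves the initial state, transitions and outputs. ∎

Submitting $\mathcal S$ in place of $\mathcal H$ therefore changes neither the teacher's possible answers nor the bounds of Section 4.

## 6 Optimized Counterexample Handling

The second optimization of [7], following Rivest and Schapire [9], adds a single suffix of the counterexample to $E$ in place of line 8. We only need to check that this suffix splits a class of $\equiv_E$ on $M$.

Let $z=a_1\cdots a_\ell$ be a counterexample, and let $0\le j\le\ell$. If $\mathcal S$ was submitted, let $U_j$ be its state after reading $a_1\cdots a_j$. If $\mathcal H$ was submitted, choose $U_j\in T(S)$ such that $[U_j]|_E$ is its state after reading that prefix. Put
$$v_j=a_{j+1}\cdots a_\ell,\qquad c_j=[U_j](v_j),\qquad c_{-1}=\mathcal L(z).$$
By (1) or (2), $c_\ell$ is the output of the submitted automaton on $z$, so $c_{-1}\ne c_\ell$. The learner uses binary search to find a $j$ with $c_{j-1}\ne c_j$, and adds $v_j$ to $E$. Any such $j$ is allowed. This includes the procedure of [7], which treats $j=0$ separately.

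The value $c_j$ is obtained by applying the free extension of $s\mapsto\mathcal L(sv_j)$ to $U_j$, so it costs at most $|S|$ membership queries. Let $r$ be the largest cost of one such evaluation.

**Theorem 6.1.** *With this treatment of counterexamples, and with either kind of hypothesis, the algorithm halts after at most $t$ equivalence queries and $\mathcal O(tnk+tr\log(m+1))$ membership queries, where $r\le n$. The result accepts $\mathcal L$, and the hypothesis $\mathcal H$ of the final table is isomorphic to $\mathcal M_{\mathcal L}$.*

*If succinct hypotheses are submitted, the consistency check may be omitted. The same bounds then hold, and the result accepts $\mathcal L$.*

*Proof.* Put $y=\mathcal L$ if $j=0$, and $y=[U_{j-1}]\cdot a_j$ otherwise. Both $y$ and $[U_j]$ lie in $M$, and
$$
\begin{aligned}
y&\equiv_E[U_j] &&\text{(by (1) or (2))},\\
y(v_j)=c_{j-1}&\ne c_j=[U_j](v_j) &&\text{(choice of } j).
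\end{aligned}
$$
Thus adding $v_j$ splits a class of $\equiv_E$ on $M$, as line 5 does if it is present. So $E$ is updated at most $t-1$ times. The set $S$ now grows only in line 4, each time by one word with a new residual, so $|S|\le n$.

The algorithm therefore halts after at most $t$ equivalence queries, the last of which confirms the result. The table has at most $(k+1)nt$ cells. Each counterexample costs one query for $c_{-1}$ and $\mathcal O(\log(m+1))$ evaluations of other $c_j$.

If the consistency check is kept, the final $\mathcal H$ accepts $\mathcal L$, by Proposition 5.2 in the succinct case. The minimality paragraph in the proof of Theorem 4.2 then applies unchanged. ∎

## 7 Conclusion

We have proved $\mathtt L^\star_T$ and its optimizations correct by counting residuals and classes in the target. The argument needs no analysis of the table that follows a counterexample, no comparison of successive hypotheses, and no prefix or suffix closure invariants.

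**Related Work.** The algorithm, its optimizations and the correctness statements are due to van Heerdt, Sammartino and Silva [7]. Their succinct hypotheses draw on Arbib and Manes [3], and the binary search is that of Rivest and Schapire [9]. Proving minimality by comparing sizes is classical and appears in [2]. Short presentations such as Worrell's [12] treat the Rivest–Schapire variant for deterministic automata.

Reading $S$ and $E$ as a subobject and a quotient of the target is also not new. This view underlies CALF [6]. Finiteness conditions on subobjects and quotients give termination in the more general frameworks of Urbat and Schröder [10], of Colcombet, Petrişan and Stabile [4], and of van Heerdt, Kappé, Rot, Sammartino and Silva [5]. These are the closest earlier proofs. The last of them still rests on a theorem that adding a counterexample destroys closedness or consistency.

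Our row count could be deduced from such a theorem. The simplification is that it can be read directly from (1), and that termination needs nothing more from a counterexample. A precursor for deterministic automata is Angluin's observation [1] that membership queries suffice once words reaching all live states are given. We are not aware of an earlier statement of the bound of $n$ equivalence queries for $\mathtt L^\star_T$.

**Future Work.** The parameter $t$ now enters the bounds only through the number of columns. It would be useful to know for which monads a careful choice of columns makes this number polynomial in $n$.
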